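\documentclass[12pt,a4paper,abstracton]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Result}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Transport moments of Weyl fermions and topological boundary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
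We prove that a non-zero boundary index in odd dimension $d\ge3$ forces the $d$-th moment of the position to grow at least linearly in time, whatever the disorder, and we determine the optimal growth exponent of every moment of order at most $d$. The index protects neither continuous spectrum nor, for $d\ge5$, the growth of the mean square displacement.
\end{abstract}

\tableofcontents

\section{Introduction}

The boundary of a topological insulator is expected to conduct even when it is disordered. Behind this expectation stands an integer, the index of a Toeplitz operator built from the boundary states, which no perturbation can change as long as the bulk gap stays open. The same integer is carried by the Weyl operator $-i\sigma\cdot\nabla+V$ on $\R^3$ for every bounded potential $V$. The problem treated here is to find out how much transport this integer enforces. We impose no symmetries, so the index exists when the dimension $d$ of the boundary is odd.

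For $d=1$ the answer is known. Bols and Werner \cite{BW}, building on Asch, Bourget and Joye \cite{ABJ}, proved that a non-zero index fills the gap with absolutely continuous edge spectrum. This has been extended to time-reversal symmetric systems \cite{BC}, to more general truncations \cite{DSZ} and to mobility gaps \cite{BY}. The method of \cite{BW} rests on a commutator being of trace class, which is special to $d=1$.

For $d\ge3$ the strongest result we know of is due to Prodan and Schulz-Baldes \cite[Section~6.6]{PS}: a non-zero index is incompatible with the Aizenman--Molchanov localization bound. For the physical picture see \cite{EG,Bur}. Their theorem gives no rate of spreading, and it leaves open whether the boundary spectrum must have a continuous part. Rates are known in the related problem of quantum Hall transitions through the work of Germinet, Klein and Schenker \cite{GKS}, which uses multiscale analysis and hence independent disorder. We will only assume that the disorder is stationary.

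Let us explain which rate one should expect. Consider an energy window of width $1/T$. The index is already visible in this window, and its states travel at most a distance of order $T$ in time $T$. So in every region of diameter $T$ at least one state of the window should take part in the transport.\footnote{This is a topological version of the Thouless criterion \cite{ET}.} There are about $T$ windows, which suggests that a fraction $T^{1-d}$ of all states moves a distance $T$, or else that a larger fraction moves a shorter distance. In both cases the $d$-th moment is at least of order $T$. We will prove this, and we will construct an insulator in which essentially nothing more than the first alternative happens.

The proof of the lower bound splits the radial vector field defining the index into two parts. The outer part varies slowly, and we treat it by the Duhamel estimate for commutators with Lipschitz functions used by McIntosh--Morris \cite{MM} and Engel \cite[Lemma~7.1]{Eng}. The inner part is cut along its level sets as in Kasparov's lemma, see \cite[Proposition~5.4.7]{HR} and \cite[Lemma~5.7]{Eng}. The example is an Eilenberg swindle: we move the index to sparser and sparser sublattices, and carry this out by local operations with bounded resources per site.

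In the following statement $M_p(T)$ is the $p$-th moment of the position of a particle that starts in one cell, with energy restricted to an interval inside the bulk gap, averaged over the disorder and over times up to $T$ (Definition~\ref{def:moments}).

\begin{mainthm}[Corollary~\ref{cor:moments} and Theorem~\ref{thm:example}]
Let $d\ge3$ be odd.
\begin{enumerate}
\item Let $H$ be the Weyl operator on $\R^d$ with a bounded stationary potential, or a disordered insulator on $\Z^d\times\N$ with non-zero boundary index. Then for large $T$
\[
M_p(T)\ge c\cdot\begin{cases}\log T&\text{if }p=d-1,\\ T^{p-d+1}&\text{if }d-1<p\le d,\\ T^{p/d}&\text{if }p\ge d.\end{cases}
\]
For the Weyl operator this holds at all energies.
\item There is an ergodic insulator on $\Z^d\times\N$ with rapidly decaying hopping and boundary index $\pm1$ whose spectrum in the bulk gap is pure point, for which $M_p$ is bounded if $p<d-1$, and for which $M_p(T)=O(T^{p-d+1+\varepsilon})$ for all $p\ge d-1$ and $\varepsilon>0$.
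\end{enumerate}
Hence for $0<p\le d$ the best growth exponent of $M_p$ that follows from a non-zero index is exactly $\max(0,p-d+1)$.
\end{mainthm}

For $d=3$ the mean square displacement must therefore diverge, but it can do so more slowly than every power. For $d\ge5$ it can stay bounded. The rate $T^{p/d}$ is the one that the Guarneri--Combes--Last bound \cite{Las} derives from absolutely continuous spectrum; we obtain it for $p\ge d$ without any spectral information, and it fails for $p<d$. We do not prove optimality for $p>d$, and our example is not of finite range; see Section~\ref{sec:final}.

\section{Covariant operators}

This section fixes the class of Hamiltonians. Throughout, $d\ge3$ is odd, $\mathcal K$ is a separable Hilbert space, and operators act on $\ell^2(\Z^d;\mathcal K)$. We write $1_x$ for the projection onto the fibre over $x$, and $K_{yx}:=1_yK1_x$. The choice $\mathcal K=L^2([0,1)^d;\C^N)$ covers operators on $\R^d$, and $\mathcal K=\ell^2(\N;\C^N)$ covers the half-space $\Z^d\times\N$.

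Let $\Z^d$ act on a probability space $\Omega$ preserving the measure. For $a\in\Z^d$ let $\mathsf T_a$ be a unitary mapping the fibre over each $x$ onto the fibre over $x+a$, e.g., an ordinary or a magnetic translation.

\begin{defn}[Covariant operators]
A measurable family $K=(K_\omega)_{\omega\in\Omega}$ of operators is \emph{covariant} if $K_{a\cdot\omega}=\mathsf T_aK_\omega\mathsf T_a^*$. For a weight $w\colon\Z^d\to[0,\infty)$ we set
\[
\|K\|_w^2:=\sum_z w(z)\,\E\|K_{z0}\|_\HS^2,
\]
and we write $\|K\|_2$ if $w=1$. We call $K$ \emph{rapidly decaying} if for every $q$ we have $\|K_{yx}\|\le C_q(1+|y-x|)^{-q}$, uniformly in $\omega$.
\end{defn}

By covariance $\E\|K_{x+z,x}\|_\HS^2$ is independent of $x$. This gives $\|K^*\|_2=\|K\|_2$, and so $\|\cdot\|_2$ is unchanged by multiplication with covariant unitaries on either side.

\begin{defn}[Admissible Hamiltonians]
A covariant self-adjoint operator $H$ is \emph{admissible} on an open interval $J\subset\R$ if
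\begin{itemize}
\item[(A1)] there is $v>0$ such that $\|[\rho,e^{-itH}]\|\le v(1+|t|)$ for all $\omega$, all $t$ and all bounded $1$-Lipschitz functions $\rho\colon\Z^d\to\R$, and
\item[(A2)] $\|g(H)\|_2<\infty$ for all $g\in C_c^\infty(J)$.
\end{itemize}
\end{defn}

The first condition bounds the velocity and the second says that the density of states in $J$ is locally finite. To verify (A1) we use Duhamel's formula: if a bounded operator $b$ preserves the domain of $H$, then differentiating $s\mapsto e^{-i(t-s)H}be^{-isH}$ yields
\begin{equation}\label{eq:duhamel}
\|[b,e^{-itH}]\|\le|t|\,\|[b,H]\|.
\end{equation}
Together with the Schur test this shows that every rapidly decaying $H$ satisfies (A1).

We normalize the Fourier transform by $g(\lambda)=\int\hat g(\sigma)e^{-i\sigma\lambda}\,d\sigma$. For a Schwartz function $g$, for $E\in\R$, $\tau\ge1$ and $\rho$ as above, (A1) gives
\begin{equation}\label{eq:slow}
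\big\|[\rho,g(\tau(H-E))]\big\|\le\tau v\int|\hat g(\sigma)|(1+|\sigma|)\,d\sigma.
\end{equation}

\begin{defn}[Moments]\label{def:moments}
Let $H$ be admissible on $J$ and let $\chi\in C_c^\infty(J)$ take values in $[0,1]$. We put
\[
P_t(z):=\E\big\|(e^{-itH}\chi(H))_{z0}\big\|_\HS^2,\qquad \bar P_T:=\frac1T\int_0^TP_t\,dt,\qquad M_p(T):=\sum_z|z|^p\bar P_T(z).
\]
\end{defn}

The total mass $\sum_zP_t(z)=\|\chi(H)\|_2^2$ is finite and independent of $t$. The next lemma will only be needed for the example.

\begin{lem}\label{lem:ballistic}
Let $U$ be a rapidly decaying unitary on $\ell^2(\Z^d;\C^N)$ and $B$ a contraction commuting with all $1_x$. Then for all $q\in\N$, $a,b\in\Z$ and $x\in\Z^d$
\[
\sum_z|z|^{2q}\big\|(U^aBU^b)_{x+z,x}\big\|_\HS^2\le C_q(1+|a|+|b|)^{2q}.
\]
\end{lem}

\begin{proof}
Let $\ad_j$ be the commutator with the $j$-th coordinate function. All iterated commutators of $U^{\pm1}$ are bounded by the Schur test, so the Leibniz rule gives $\|\ad_j^q(U^aBU^b)\|\le C_q(1+|a|+|b|)^q$. Now use that $\ad_j^q(K)_{x+z,x}=z_j^qK_{x+z,x}$ and that $1_x$ has rank $N$.
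\end{proof}

\section{The boundary index}

Let us recall the index and show that our two classes of models are covered. Put $f(x):=x/|x|$ for $x\ne0$, and let $f(0)$ be any unit vector. Then
\begin{equation}\label{eq:radial}
|f(x)-f(y)|\le\frac{2|x-y|}{\max(|x|,|y|)}\qquad(x\ne y).
\end{equation}
Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian unitaries of size $2^{(d-1)/2}$ and define the projection $\Pi:=\frac12\big(1+\sum_jf_j\otimes\gamma_j\big)$. If $U$ is a unitary for which $[\Pi,U\otimes1]$ is compact, we write $\ind U$ for the Fredholm index of $\Pi(U\otimes1)\Pi$ on the range of $\Pi$. It is additive under products and constant along norm continuous paths of such unitaries.

For $R\ge1$ let $\vartheta_R(x):=\min(1,\max(0,2-|x|/R))$ and
\[
f_j^R:=\vartheta_Rf_j.
\]
This function vanishes for $|x|\ge2R$, and by \eqref{eq:radial} the remainder $f_j-f_j^R$ is $3/R$-Lipschitz.

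Let $H$ be admissible on $J$ and $g\in C_c^\infty(J)$. Almost surely $[f_j^R,g(H)]$ is Hilbert--Schmidt by (A2), while $\|[f_j-f_j^R,g(H)]\|=O(1/R)$ by \eqref{eq:slow}. So $[f_j,g(H)]$ is compact. For the same reason $[f_j,K]$ is compact for every rapidly decaying $K$ on $\ell^2(\Z^d;\C^N)$.

\begin{defn}[Boundary index, cf.\ {\cite[Chapter~6]{PS}}]
Let $u\colon\R\to S^1$ have winding number one and satisfy $u-1\in C_c^\infty(J)$. The \emph{boundary index} of $H$ is $\nu(H):=\ind u(H)$.
\end{defn}

Any two such functions $u$ are homotopic through such functions. Therefore $\nu(H)$ can be computed in an arbitrarily narrow energy window. The lower bounds use the index only through the following observation.

\begin{lem}\label{lem:index}
If $\ind U\ne0$, then $\sum_j\|[f_j,U]\|\ge2$.
\end{lem}

\begin{proof}
Otherwise $\|[\Pi,U]\|<1$. Then $\Pi U^*\Pi U\Pi=\Pi-\Pi U^*(1-\Pi)U\Pi$ is invertible on the range of $\Pi$, and so is $\Pi U\Pi U^*\Pi$. Hence $\Pi U\Pi$ is invertible.
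\end{proof}

We need one standard index computation. Let $2m>d$, so that $\pi_d(U(m))\cong\Z$. Suppose a smooth map from the torus $\mathbb T^d$, or from $\R^d$, to $U(m)$ equals $1$ outside a ball and represents a generator of this group. Then the associated Fourier multiplier has index $\pm1$. Indeed, after a Fourier transform this is the Toeplitz index theorem for the Dirac operator; see \cite[Chapter~11]{HR} and \cite[Chapter~6]{PS}.\footnote{Changing $f$ by a function that vanishes at infinity perturbs the Toeplitz operator compactly. So it does not matter whether we evaluate $f$ at a point or at a lattice point a bounded distance away.}

\begin{prop}\label{prop:weyl}
Let $V$ be a uniformly bounded random field of Hermitian matrices on $\R^d$ that is stationary under $\Z^d$. Then the Weyl operator $H=-i\sum_j\gamma_j\partial_j+V$ is admissible on $J=\R$ with $v=2\sqrt d$, and $\nu(H)=\pm1$.
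\end{prop}

\begin{proof}
A bounded $1$-Lipschitz function $\rho$ on $\Z^d$ extends to such a function $\tilde\rho$ on $\R^d$, and $\tilde\rho$ is within $\sqrt d$ of the step function defined by $\rho$. Since $\|[\tilde\rho,H]\|\le1$, (A1) follows from \eqref{eq:duhamel}.

Let $G=(H-i)^{-1}$ and let $b$ be a bounded, compactly supported matrix function. Then $bG$ lies in the Schatten class $S_{d+1}$. For $V=0$ this is the Kato--Seiler--Simon inequality \cite[Theorem~4.1]{Sim}, and the resolvent identity gives the general case. If $\psi\in C_c^\infty(\R^d)$ equals $1$ on the support of $b$, then
\[
bG^{k+1}=bG\cdot\psi G^k+bG\cdot[H,\psi]G^k\cdot G.
\]
By induction $bG^k\in S_{(d+1)/k}$ for $k\le(d+1)/2$, with norms bounded uniformly in $\omega$. Taking $k=(d+1)/2$ proves (A2).

Finally, $u(H)$ depends norm continuously on $V$, so we may compute the index for $V=0$. Then $u(H)$ has the symbol $\xi\mapsto u(\sum_j\gamma_j\xi_j)$, which is the Bott generator.
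\end{proof}

\begin{example}\label{ex:halfspace}
Take an ergodic finite range Hamiltonian on $\ell^2(\Z^{d+1};\C^N)$ as in \cite[Chapter~2]{PS}, with no spectrum in $J$. Let $H$ be its restriction to $\Z^d\times\N$, plus any bounded covariant finite range term supported near the boundary. Then (A1) holds by \eqref{eq:duhamel}. Prodan and Schulz-Baldes show that for $g\in C_c^\infty(J)$ the matrix elements of $g(H)$ decay faster than every power of the distance to the boundary, which gives (A2), and that $\nu(H)$ is almost surely, up to sign, the top Chern number of the bulk Fermi projection \cite[Chapters~2, 5 and~6]{PS}.
\end{example}

\section{Lower bounds for the moments}

We first show that a large commutator with $f_j^R$ requires long jumps, as measured by the weight
\[
w_R(z):=\min(|z|,R)^d.
\]

\begin{lem}\label{lem:levels}
Let $K$ be a bounded covariant operator, $R\ge1$ and $0<\delta\le1$. For each $j$ there is a random variable $\xi\ge0$ with
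\[
\|[f_j^R,K]\|\le4\delta\|K\|+\xi\qquad\text{and}\qquad\E\,\xi^2\le C\delta^{-d}\|K\|_{w_R}^2,
\]
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Write $\varphi=f_j^R$ and let $Q_a$, $a\in\Z$, be the projection onto the set where $a\delta\le\varphi<(a+1)\delta$. Replacing $\varphi$ by $\sum_aa\delta Q_a$ changes the commutator by at most $2\delta\|K\|$ and turns it into
\[
\sum_{a,b}\delta(a-b)Q_aKQ_b.
\]
The terms with $a-b=1$ form an orthogonal direct sum, and so do those with $a-b=-1$. Together they have norm at most $2\delta\|K\|$. In the remaining non-zero terms $\delta|a-b|\le3$, and only pairs of sites with $|\varphi(y)-\varphi(x)|>\delta$ occur. We bound their sum by its Hilbert--Schmidt norm. So we may take
\[
\xi^2:=9\sum_{|\varphi(y)-\varphi(x)|>\delta}\|K_{yx}\|_\HS^2,\qquad\text{and then}\qquad\E\,\xi^2=9\sum_zn(z)\,\E\|K_{z0}\|_\HS^2,
\]
where $n(z)$ is the number of $x$ with $|\varphi(x+z)-\varphi(x)|>\delta$.

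We have $n(0)=0$, and $n(z)\le CR^d$ for all $z$ because of the support of $\varphi$. If $|z|\le\delta R/2$, then $\vartheta_R$ changes by at most $\delta/2$ from $x$ to $x+z$. So $f$ has to change by more than $\delta/2$, and \eqref{eq:radial} forces $|x|<4|z|/\delta$. In all cases $n(z)\le C\delta^{-d}w_R(z)$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $H$ be admissible on $J$ with $\nu(H)\ne0$ almost surely, and let $\chi=1$ on a compact interval $I$ of length $|I|>0$. There are $c>0$, depending only on $d$ and $v$, and $R_0$, depending only on $d$, $v$ and $|I|$, such that
\[
\sum_z\min(|z|,R)^d\,\bar P_T(z)\ge c\,|I|\,R\qquad\text{whenever }R_0\le R\le T.
\]
\end{thm}

\begin{proof}
Fix $u\colon\R\to S^1$ of winding number one with $g_1:=u-1\in C_c^\infty(-1,1)$. Fix also $g_2\in C_c^\infty(-1,1)$ with values in $[0,1]$ and $g_1g_2=g_1$. Put $\delta:=1/(112d)$. Choose $b\ge1$ and Schwartz functions $h_1,h_2$ with $\hat h_i\in C_c^\infty(-b,b)$ and $\|g_i-h_i\|_\infty\le\delta$. With $C_1:=v\int|\hat g_1(\sigma)|(1+|\sigma|)\,d\sigma$ we set
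\[
\kappa:=\min\Big(\frac1{3dC_1},\frac1{3b}\Big),\qquad\tau:=\kappa R,\qquad R_0:=\kappa^{-1}\max(1,4/|I|).
\]
Let $E$ lie in the middle half of $I$, so that $[E-1/\tau,E+1/\tau]\subset I$, and put $A:=\tau(H-E)$.

The unitary $u(A)$ has index $\nu(H)$. By \eqref{eq:slow} we have $\|[f_j-f_j^R,u(A)]\|\le3C_1\tau/R\le1/d$. Hence Lemma~\ref{lem:index} gives, almost surely,
\[
\sum_j\|[f_j^R,g_1(A)]\|\ge1.
\]
For any $t\in\R$ we can factor $g_1(A)=K_1K_2^*$ with $K_i:=g_i(A)e^{-itH}$. Since $\|K_i\|\le2$, the Leibniz rule gives $\sum_{i,j}\|[f_j^R,K_i]\|\ge1/2$.

We have $K_i=K_i\chi(H)$. So the operators
\[
K_i':=h_i(A)e^{-itH}\chi(H)
\]
satisfy $\|K_i-K_i'\|\le\delta$ and $\|K_i'\|\le3$. Lemma~\ref{lem:levels} applied to $K_i'$ yields $\|[f_j^R,K_i]\|\le14\delta+\xi_{ij}$. There are $2d$ pairs $(i,j)$ and $28d\delta=1/4$, so $\sum_{i,j}\xi_{ij}\ge1/4$ almost surely. Squaring and taking expectations we arrive at
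\begin{equation}\label{eq:window}
\|K_1'\|_{w_R}^2+\|K_2'\|_{w_R}^2\ge c_1,
\end{equation}
with $c_1>0$ depending only on $d$.

It remains to integrate over $E$ and $t$. We have
\[
(K_i')_{z0}=\int\hat h_i(\sigma)e^{i\sigma\tau E}\big(e^{-i(t+\sigma\tau)H}\chi(H)\big)_{z0}\,d\sigma.
\]
Put $F(t):=\sum_zw_R(z)P_t(z)$. Plancherel's theorem for Hilbert--Schmidt valued functions gives
\[
\int_\R\|K_i'\|_{w_R}^2\,dE=\frac{2\pi}{\tau}\int_{-b}^b|\hat h_i(\sigma)|^2F(t+\sigma\tau)\,d\sigma.
\]
Comparing with \eqref{eq:window}, which holds on a set of energies of measure $|I|/2$, we get
\[
\int_{-b}^bF(t+\sigma\tau)\,d\sigma\ge c_2|I|\tau\qquad\text{for every }t.
\]
Now average over $t\in[T/3,2T/3]$. Since $b\tau\le T/3$, only times in $[0,T]$ occur, and the average of the left-hand side is at most $\frac{6b}T\int_0^TF$. This proves the theorem.
\end{proof}

\begin{cor}\label{cor:moments}
Under the assumptions of Theorem~\ref{thm:lower}, and in particular for the operators of Proposition~\ref{prop:weyl} and those of Example~\ref{ex:halfspace} with non-zero Chern number, we have for large $T$
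\begin{gather*}
M_{d-1}(T)\ge c\log T,\qquad M_p(T)\ge cT^{p-d+1}\quad(d-1<p\le d),\\
M_p(T)\ge cT^{p/d}\quad(p\ge d).
\end{gather*}
For the Weyl operator and $p\le d$ the constant $c$ does not depend on the potential.
\end{cor}

\begin{proof}
For the first bound, divide the inequality of Theorem~\ref{thm:lower} by $R$ and sum over the powers of two in $[R_0,T]$, using $\sum_RR^{-1}w_R(z)\le4|z|^{d-1}$. For the second, take $R=T$ and use $w_T(z)\le T^{d-p}|z|^p$. The third follows from the case $p=d$ by H\"older's inequality, because $\bar P_T$ has finite mass independent of $T$.
\end{proof}

\section{A quantum walk with closed orbits}

Our example will be built from a unitary of non-zero index all of whose orbits close up. This section is devoted to its construction.

\begin{prop}\label{prop:walk}
There are $N,k_0\in\N$ and an ergodic, rapidly decaying, covariant unitary $U$ on $\ell^2(\Z^d;\C^N)$ with $\ind U=\pm1$ and the following property. There are covariant projections $B_*$ and $B_k$, $k\ge k_0$, commuting with all $1_x$, and integers $t_k\le2^{k+o(k)}$ such that
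\begin{itemize}
\item $UB_*=-B_*$, $U^{t_k}B_k=B_k$ and $\|B_k\|_2^2\le C2^{-dk}$, and
\item almost surely $B_*$ and the projections $U^nB_kU^{-n}$, for $k\ge k_0$ and $0\le n<t_k$, are mutually orthogonal and sum to $1$.
\end{itemize}
\end{prop}

\subsection*{Moving the index to a sublattice}

Let $m\ge d$. Choose a smooth map $W\colon\mathbb T^d\to SU(m)$ that equals $1$ outside the ball $|\theta|<1/2$ and represents a generator of $\pi_d(SU(m))$. We regard $W$ as a rapidly decaying unitary on $\ell^2(\Z^d;\C^m)$; its index is $\pm1$. Let $W'$ act as the dilated copy of $W$ on $\ell^2(2\Z^d;\C^m)$ and as the identity on the orthogonal complement, and put
\[
\Theta:=W'W^{-1}.
\]
Grouping the sites into cubes $x+\{0,1\}^d$, $x\in2\Z^d$, we regard $\Theta$ as a translation invariant operator with $m':=2^dm$ components. The first $m$ components are those at the corner $x$.

The symbol of $\Theta$ is a null-homotopic map $\mathbb T^d\to SU(m')$. Indeed, the symbol of $W'$ is $W(\theta)\oplus1$. That of $W$, for $\theta\in[-\pi,\pi]^d$, is
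\[
\Phi(\theta)\bigoplus_{e\in\{0,1\}^d}W(\theta/2+\pi e)\;\Phi(\theta)^*=\Phi(\theta)\big(W(\theta/2)\oplus1\big)\Phi(\theta)^*,
\]
where $\Phi$ is a smooth unitary function on the cube. This equals $1$ for $|\theta|\ge1$. Contracting $\Phi$ to the identity and rescaling $\theta$ deforms it into $W(\theta)\oplus1$.

A \emph{gate} of displacement $n\in\Z^d$ is the following operator: translate the first component by $n$ cells, apply one fixed matrix from $U(m')$ in every cell, and translate the first component back. Its \emph{cost} is $1+|n|_\infty$. The cost of a product of gates is the sum of their costs.

\begin{lem}\label{lem:gates}
There are products of gates $\Gamma_k$ of cost $c_k=2^{o(k)}$, and numbers $q_k\to\infty$, with $\|\Theta-\Gamma_k\|\le2^{-kq_k}$ for all large $k$.
\end{lem}

\begin{proof}
By a diagonal argument it suffices to find, for every $q$ and all large $l$, a product of cost $O_q(l^{d+2})$ within $O_q(l^{-q})$ of $\Theta$. Subdividing a smooth null-homotopy, we write $\Theta$ as a finite product of factors $e^{ih}$ with $h$ a smooth, traceless Hermitian symbol. So it is enough to treat one such factor.

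Truncating the Fourier series of $h$ at $|n|_\infty\le l$ causes an error $O_q(l^{-q})$. Let $E_{ab}$ be the matrix units, $\Delta_n:=\operatorname{diag}(e^{in\cdot\theta},1,\dots,1)$ and $X_\alpha:=e^{i\alpha}E_{12}+e^{-i\alpha}E_{21}$. Finitely many unitary conjugates of $X_0$ span the traceless Hermitian matrices, and
\[
2\cos(n\cdot\theta+\alpha)X_0=\Delta_nX_\alpha\Delta_n^{-1}+\Delta_{-n}X_{-\alpha}\Delta_{-n}^{-1}.
\]
So the truncated symbol is a sum of $O(l^d)$ terms $b_j$, each a constant unitary conjugate of a real multiple of some $\Delta_nX_\alpha\Delta_n^{-1}$, and $\sum_j\|b_j\|$ is bounded independently of $l$. Every exponential $e^{i\lambda b_j}$ is a product of three gates of total cost $O(l)$.

We now use Suzuki's product formulas \cite{Suz}, see \cite{CST} for the error bound: for every $q$ and every $s>0$ with $s\sum_j\|b_j\|\le1$, there is a product containing $O_q(1)$ real-time exponentials of each $b_j$ that differs from $\exp(is\sum_jb_j)$ by at most $C_q(s\sum_j\|b_j\|)^{q+1}$. Its $l$-th power for $s=1/l$ has the required cost and accuracy.
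\end{proof}

Put $Z_k:=\Theta\Gamma_k^{-1}$. Fix $k_0$ so large that $\|Z_k-1\|<1/2$ and $2c_k\le2^k$ for $k\ge k_0$, and that
\begin{equation}\label{eq:kraft}
\sum_{k\ge k_0}4c_k\,2^{-k-1}<1.
\end{equation}
We will place $Z_k$ on a lattice of spacing $2^{k+1}$. Even then these operators decay rapidly, uniformly in $k$: their Fourier coefficients satisfy
\begin{equation}\label{eq:remainder}
\|\hat Z_k(n)\|\le C_q\big(2^{k+1}|n|\big)^{-q}\qquad(n\ne0,\ k\ge k_0).
\end{equation}
For $|n|_\infty\le2^k$ this follows from $\|\hat Z_k(n)\|\le2^{-kq_k}$. For $|n|_\infty>2^k$ note that $\Gamma_k^{-1}$ is a trigonometric polynomial of norm one and degree at most $c_k\le|n|_\infty/2$. So $\|\hat Z_k(n)\|$ is bounded by the sum of the $\|\hat\Theta(n')\|$ over $|n'|_\infty\ge|n|_\infty/2$, which is $O(|n|^{-2q})$.

\subsection*{The wiring}

Let $\Omega:=\varprojlim(\Z/2^k\Z)^d$ with its Haar measure, on which $\Z^d$ acts ergodically by translation. For $\omega\in\Omega$ put
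\[
\Lambda_k:=\{x\in\Z^d\mid x\equiv\omega\bmod2^k\},\qquad Y_k:=\Lambda_k\times\{1,\dots,m\}.
\]
We call the elements of $Y_k$ \emph{labels}. The sets $Y_k$ decrease, and almost surely their intersection is empty. Let $W_k$ be the copy of $W$ on $\ell^2(Y_k)$. Grouping sites as above, we identify $Y_k$ with $\Lambda_{k+1}\times\{1,\dots,m'\}$ and let $\Gamma_k$ and $Z_k$ act on $\ell^2(Y_k)$. Then
\begin{equation}\label{eq:swindle}
Z_k\Gamma_kW_k=W_{k+1}\oplus1\qquad\text{on }\ell^2(Y_{k+1})\oplus\ell^2(Y_k\setminus Y_{k+1}).
\end{equation}

The gates of $\Gamma_k$ couple labels that are far apart. We will make them local by carrying the labels along wires. A \emph{placement} of level $k$ with \emph{shift} $n\in\Z^d$ and \emph{offset} $\beta\in\{0,\dots,2^{k+1}-1\}$ is the map $Y_k\to\Z^d$ given by
\[
(x,a)\mapsto x+\beta\cdot(1,\dots,1)+\begin{cases}2^{k+1}n&\text{if }a=1,\\0&\text{if }a>1,\end{cases}\qquad x\in\Lambda_{k+1}.
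\]
In a placement of shift $n$, a gate of displacement $n$ only couples labels that lie on the same site.

For every $k\ge k_0$ we form a list of placements of level $k$. It starts with shift $0$. For each gate of $\Gamma_k$, in the order of application, the shift moves to the displacement $n$ of the gate and back to $0$, in $2|n|_\infty$ steps of supremum norm one; for $n=0$ we add one placement of shift $0$. The gate is assigned to the placement with shift $n$. The list ends with one more placement of shift $0$, to which we assign $Z_k$. It has at most $4c_k$ entries.

We concatenate these lists and choose the offsets so that \emph{the residue classes $\beta+2^{k+1}\Z$ of all placements of all levels are pairwise disjoint.} This can be done one placement after another: the classes chosen earlier are unions of classes modulo the current $2^{k+1}$, and their total density is less than one by \eqref{eq:kraft}.

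Next we join consecutive placements by a \emph{transit}. If the later placement has level $k$, each label of $Y_k$ has to move by at most $\ell:=2^{k+2}$ in each coordinate. We change the coordinates one after another and spend exactly $\ell$ steps on each. To change a coordinate by $j$, go up $\lfloor(\ell+j)/2\rfloor$ unit steps, go down to the target, and pause once if a step is left. This walk visits every integer at most three times.

The outcome is a sequence of maps $\phi_s\colon Y(s)\to\Z^d$, $s\ge0$, with $|\phi_{s+1}(y)-\phi_s(y)|\le1$ for $y\in Y(s+1)$. Here $Y(s)=Y_k$ for $s_k\le s<s_{k+1}$, where $s_{k_0}=0$ and $s_{k+1}-1$ is the time of the last placement of level $k$. We have $s_{k+1}-s_k\le4c_k\cdot d\,2^{k+2}$, and hence
\begin{equation}\label{eq:times}
s_{k+1}\le2^{k+o(k)}.
\end{equation}
Let $G_s$ be the unitary on $\ell^2(Y(s))$ assigned to the placement at time $s$, and $G_s:=1$ if there is none. The ordered product of the $G_s$ over $s_k\le s<s_{k+1}$ is $Z_k\Gamma_k$.

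\begin{lem}\label{lem:congestion}
The number of pairs $(y,s)$ with $\phi_s(y)=x$ is bounded uniformly in $x$ and $\omega$.
\end{lem}

\begin{proof}
Suppose that $x$ is occupied during a transit, end points included. Only one coordinate is moving at that moment. So one of the first two coordinates of $x-\omega$ lies, $2$-adically, in the residue class of one of the two placements being joined. As these classes are disjoint, at most four transits meet $x$.

In a transit of level $k$ the starting positions form $m'$ translates of $\Lambda_{k+1}$, and a label that reaches $x$ starts within supremum distance $2^{k+2}$ of it. This leaves at most $5^dm'$ labels, and each of them visits $x$ at most $3d$ times.
\end{proof}

\subsection*{Definition of the walk}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
For every $s\ge0$ and $y\in Y(s)$ put two orbitals $(y,s,+)$ and $(y,s,-)$ on the site $\phi_s(y)$. For $\psi\in\ell^2(Y(s))$ let $[\psi]_s^\pm$ be the corresponding vector in the \emph{slot} $(s,\pm)$. We define
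\begin{align*}
U[\psi]_s^+&:=\big[(G_s\psi)|_{Y(s+1)}\big]_{s+1}^++\big[(G_s\psi)|_{Y(s)\setminus Y(s+1)}\big]_s^-,\\
U[\psi]_{s+1}^-&:=[\psi]_s^-,\\
U[\psi]_0^-&:=[W_{k_0}\psi]_0^+.
\end{align*}
By Lemma~\ref{lem:congestion} we can add dummy orbitals until every site carries the same number $N$ of orbitals. Let $B_*$ project onto the dummies and let $U=-1$ on them. We number the orbitals on a site lexicographically by $s$, the sign, and the label taken relative to that site, with the dummies last. Then $U$ is covariant.

\emph{Locality and index.} Apart from the dummies, $U=\Sigma G$. Here $G$ is the direct sum of the $G_s$ in the slots $(s,+)$, of $W_{k_0}$ in the slot $(0,-)$, and of identities. The operator $\Sigma$ is the permutation of the orbitals obtained by replacing all $G_s$ and $W_{k_0}$ by $1$. So $U$ is unitary. It is rapidly decaying because $\Sigma$ moves orbitals by at most one site, the gates act within single sites, and \eqref{eq:remainder} holds.

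Let $\Sigma_1$ exchange $(y,s,+)$ and $(y,s,-)$. Then $\Sigma_1\Sigma$ exchanges $(y,s,+)$ and $(y,s+1,-)$ for $y\in Y(s+1)$ and fixes all other orbitals. So $\Sigma$ is a product of two self-adjoint unitaries of finite range, and $\ind\Sigma=0$. The gates commute with $\Pi$, and $\bigoplus_kZ_k$ is within $1/2$ of the identity, so neither contributes to the index. Since $f$ is invariant under dilations, we get $\ind U=\ind W=\pm1$.

\emph{The orbits.} We claim that for $\psi\in\ell^2(Y_k)$ and $s_k\le s<s_{k+1}$
\[
U^{s+1}[\psi]_0^-=[V_s\psi]_s^+,\qquad V_s:=G_{s-1}\cdots G_{s_k}W_k.
\]
This holds for $s=0$ and propagates within each level. At $s=s_{k+1}-1$ we have $G_sV_s=W_{k+1}\oplus1$ by \eqref{eq:swindle}. So a vector $\psi\in\ell^2(Y_{k+1})$ enters the next level as $W_{k+1}\psi$, which proves the claim by induction. A vector $\psi\in\ell^2(Y_k\setminus Y_{k+1})$ is instead reflected to $[\psi]^-_{s_{k+1}-1}$ and then runs back unchanged. It returns to $[\psi]_0^-$ after $t_k:=2s_{k+1}$ steps in total, having visited each slot $(s,\pm)$ with $s<s_{k+1}$ once.

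Let $B_k$ project onto the vectors $[\psi]_0^-$ with $\psi\in\ell^2(Y_k\setminus Y_{k+1})$. Then $U^{t_k}B_k=B_k$ and $\|B_k\|_2^2\le m2^{-dk}$, and \eqref{eq:times} bounds $t_k$. Almost surely $\ell^2(Y_j)=\bigoplus_{k\ge j}\ell^2(Y_k\setminus Y_{k+1})$. In a slot $(s,-)$ of level $j$ the orbits give exactly this decomposition, and in the slot $(s,+)$ they give its image under the unitary $V_s$. This proves the last assertion.
\end{proof}

\section{Optimality of the lower bounds}

We now turn the walk into the boundary of an insulator. To do so we take the Chern insulator of Qi, Wu and Zhang \cite{QWZ} and replace the translation along the edge by $U$.

\begin{thm}\label{thm:example}
There is an ergodic, rapidly decaying Hamiltonian on $\ell^2(\Z^{d+1};\C^{2N})$ with no spectrum in $J=(-1,1)$ whose restriction $H$ to $\Z^d\times\N$ is admissible on $J$, has $\nu(H)=\pm1$, and has the following properties.
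\begin{enumerate}
\item Almost surely the spectral subspace of $H$ for $J$ has an orthonormal basis of eigenfunctions, each decaying faster than every power.
\item For all $\chi$ and all $\varepsilon>0$ we have $\sum_{|z|>r}P_t(z)\le Cr^{1-d+\varepsilon}$, uniformly in $t\in\R$ and $r\ge1$.
\item $\sum_z|z|^pP_t(z)$ is bounded in $t$ for $0<p<d-1$. For $p\ge d-1$ it is $O\big((1+|t|)^{p-d+1+\varepsilon}\big)$ for every $\varepsilon>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be as in Proposition~\ref{prop:walk}, let $S$ be the shift on $\ell^2(\N)$, and put
\[
H:=\begin{pmatrix}-\operatorname{Im}U&D^*\\D&\operatorname{Im}U\end{pmatrix},\qquad D:=S+\operatorname{Re}U-1.
\]
The bulk Hamiltonian is given by the same formula with the shift on $\ell^2(\Z)$. Both are rapidly decaying, so (A1) holds.

\emph{The boundary states.} We diagonalize $U$, i.e., we replace it by $e^{i\theta}$. Then $D=S-(1-\cos\theta)$ and $H^2=\sin^2\theta+\operatorname{diag}(D^*D,DD^*)$. As $S$ is an isometry, $D^*D\ge\cos^2\theta$, and hence $DD^*\ge\cos^2\theta$ on $(\ker D^*)^\perp$. In the bulk $D$ is normal, so $H^2\ge1$ there. On the half-space $\ker D^*$ is spanned by $((1-\cos\theta)^n)_{n\ge0}$ if $|\theta|<\pi/2$ and is trivial otherwise. This vector, put into the second component, is an eigenvector with eigenvalue $\sin\theta$, and there is no other spectrum in $J$. Let $\pi_\theta$ be the projection onto it; it is smooth in $\theta\in(-\pi/2,\pi/2)$ in the Hilbert--Schmidt norm.

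For $g\in C_c^\infty(J)$ we thus have
\[
g(H)=\Psi(U)=\sum_{n\in\Z}U^n\otimes\Psi_n,\qquad\Psi(\theta):=\begin{cases}g(\sin\theta)\pi_\theta&\text{if }|\theta|<\pi/2,\\0&\text{otherwise,}\end{cases}
\]
where $\Psi_n$ are the Fourier coefficients of $\Psi$. If $Q$ is a covariant projection commuting with $U$, the spectral theorem gives
\begin{equation}\label{eq:mass}
\|\Psi(U)Q\|_2\le\|g\|_\infty\|Q\|_2.
\end{equation}
Taking $Q=1$ proves (A2).

To compute the index let $g=u-1$ and replace $\pi_\theta$ by $\pi_{\lambda\theta}$, with $\lambda$ going from $1$ to $0$. This is a norm continuous path of unitaries, and their commutators with $\Pi$ are compact since the coefficients $\Psi_n$ are compact. It ends at $\tilde u(U)\otimes\pi_0+1\otimes(1-\pi_0)$, where $\tilde u\colon S^1\to S^1$ has degree one. Hence $\nu(H)=\ind U=\pm1$.

\emph{Point 1.} Let $e$ run through an orthonormal basis of the range of $B_k$ consisting of vectors supported on single sites, and let $e^{it_k\theta}=1$. The vectors $t_k^{-1/2}\sum_{n<t_k}e^{-in\theta}U^ne$ form an orthonormal eigenbasis of $U$ on the range of $1-B_*$. They decay rapidly by Lemma~\ref{lem:ballistic}. Those with $|\theta|<\pi/2$, tensored with the exponentially decaying unit vector in the range of $\pi_\theta$, give the required basis.

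\emph{Point 2.} Take $g(\lambda)=e^{-it\lambda}\chi(\lambda)$, so that $\|\Psi(\theta)\|_\HS\le1$ and $\Psi(U)B_*=0$. The projections $Q_k:=\sum_{n<t_k}U^nB_kU^{-n}$ commute with $U$, and
\[
\|Q_k\|_2^2=t_k\|B_k\|_2^2\le2^{(1-d)k+o(k)}.
\]
Let $0<\varepsilon<1$, let $r$ be large, and let $Q$ be the sum of the $Q_k$ with $2^k>r^{1-\varepsilon}$. By \eqref{eq:mass},
\[
\|\Psi(U)Q\|_2^2\le r^{(1-d)(1-\varepsilon)+o(1)}.
\]
For the remaining $O(\log r)$ values of $k$ we have $t_k\le r^{1-\varepsilon/2}$. Since $U^{t_k}Q_k=Q_k$, the discrete Fourier transform writes $\Psi(U)Q_k$ as a sum of $t_k^2$ terms $U^{n+n'}B_kU^{-n'}\otimes X$ with $0\le n,n'<t_k$ and $\|X\|_\HS\le1$. If $w$ is the indicator function of $\{|z|>r\}$, Lemma~\ref{lem:ballistic} therefore gives
\[
\|\Psi(U)Q_k\|_w\le C_q\,t_k^{q+2}r^{-q}
\]
for every $q$, which decays faster than every power of $r$. None of these bounds depends on $t$, and $\varepsilon$ is arbitrary. This proves Point~2.

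\emph{Point 3.} For $p<d-1$ sum Point~2 over dyadic $r$. For the other $p$ we need a cut-off at $r\approx|t|$. Integration by parts gives $\|\Psi_n\|_\HS\le C_q(1+|t|)^{q+2}(1+|n|)^{-q-2}$, so Lemma~\ref{lem:ballistic} yields
\[
\sum_z|z|^{2q}P_t(z)\le C_q(1+|t|)^{2q+4}.
\]
Taking $q$ large, we see that the sites with $|z|>(1+|t|)^{1+\varepsilon}$ contribute a bounded amount to the $p$-th moment. For the others we again sum Point~2 over dyadic $r$.
\end{proof}

In particular, the left-hand side in Theorem~\ref{thm:lower} is $O(R^{1+\varepsilon})$ for this example, uniformly in $T$. So that theorem is optimal at every length scale, up to a factor $R^\varepsilon$.

\section{Final remarks and open questions}\label{sec:final}

\subsection*{Higher moments}

For $p>d$ our results only locate the optimal exponent between $p/d$ and $p-d+1$. The high moments of our example are large because its wires are straight. Replacing them by nearly space-filling curves should slow the particle down, but we have not proved an analogue of Lemma~\ref{lem:congestion} for such curves.

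\begin{question}
Is the exponent $p/d$ optimal for $p>d$ among rapidly decaying Hamiltonians with boundedly many orbitals per site?
\end{question}

\subsection*{More restrictive models}

The Hamiltonian of Theorem~\ref{thm:example} has hopping terms of arbitrarily long range, although they decay faster than every power. They come from $W$ and from the corrections $Z_k$, which make the identity \eqref{eq:swindle} exact. Also, its disorder extends into the bulk.

\begin{question}
Can the behaviour in Theorem~\ref{thm:example} be produced by a finite range perturbation of the boundary of a periodic insulator, or by a bounded potential in the Weyl operator?
\end{question}

For independent disorder one expects much faster, diffusive transport. Theorem~\ref{thm:example} shows that this cannot follow from the index, locality and ergodicity alone.

\begin{question}
Does the Weyl operator on $\R^3$ with an independent random potential of arbitrary strength satisfy $M_2(T)\ge cT$?
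\end{question}

\end{document}
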